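\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\podd}{pod}

\begin{document}
\title[$M_2$-rank differences for every modulus]{$M_2$-rank differences for partitions without repeated odd parts, for every modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every modulus, we write the generating functions for $M_2$-rank differences in arithmetic progressions as explicit finite sums of generalized Lambert series and infinite products. We also show that six identities account for all linear relations which hold infinitely often, and that outside an explicit finite set of moduli one product never suffices.
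\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as an unordered sum of positive integers. To a partition with no repeated odd part, Berkovich and Garvan \cite{BG} attached its $M_2$-rank,
$$
\Bigl\lceil \frac{\text{largest part}}{2}\Bigr\rceil-(\text{number of parts}).
$$
Let $N_2(m,n)$ count such partitions of $n$ with $M_2$-rank $m$, and let $N_2(s,\ell,n)$ count those with $M_2$-rank congruent to $s$ modulo $\ell$. The empty partition has $M_2$-rank $0$. Since $N_2(m,n)=N_2(-m,n)$, the rank differences
$$
R_{st}(d)=\sum_{n\ge0}\bigl(N_2(s,\ell,\ell n+d)-N_2(t,\ell,\ell n+d)\bigr)q^n\qquad(0\le d<\ell)
$$
need only be considered for $0\le s<t\le\ell/2$, which we assume throughout.

Lovejoy and Osburn \cite{LO} determined all $R_{st}(d)$ for $\ell=3$ and $5$ by the method of Atkin and Swinnerton-Dyer \cite{ASD}. Each of their formulas contains at most one generalized Lambert series and one infinite product, and two of the differences vanish:
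\begin{equation}\label{five}
N_2(1,5,5n+1)=N_2(2,5,5n+1),\qquad N_2(0,5,5n+3)=N_2(2,5,5n+3).
\end{equation}
Mao \cite{Mao} found formulas for the moduli $6$ and $10$, and Jennings-Shaffer \cite{JS} for the modulus $7$. For a general modulus, mock modularity is due to Bringmann, Ono, and Rhoades \cite{BOR}. Hickerson and Mortenson \cite{HM2} and Jennings-Shaffer \cite{JS} split the generating function into Lambert series supported on arithmetic progressions and a modular remainder. What these results leave open is the dissection of that remainder into products. As is pointed out in \cite[Section 2]{JS}, each of the available methods requires the dissection to be guessed first, one modulus at a time. In this paper we give one formula for all moduli, and we find all identities like \eqref{five}.

It is convenient to treat all linear combinations together. By a \emph{weight} we mean an even periodic function $f:\Z\to\Q$. We write $\bar f$ for its mean value and put
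$$
N_f(n)=\sum_{m\in\Z}f(m)N_2(m,n).
$$
If $f_{s,\ell}$ is the average of the indicator functions of $s+\ell\Z$ and $-s+\ell\Z$, then $N_{f_{s,\ell}}(n)=N_2(s,\ell,n)$. For $0<|q|<1$ we use the notation
$$
(a_1,\dots,a_r;q)_\infty=\prod_{n\ge0}(1-a_1q^n)\cdots(1-a_rq^n),\qquad j(z;q)=(z,q/z,q;q)_\infty .
$$

Fix $\ell\ge2$ and set $p=q^{4\ell}$, $j(z)=j(z;p)$, $J=(p;p)_\infty$, and $w_k=(-1)^{\ell+1}q^{2\ell+2k+1}$. Our formula has three ingredients. The first two are
\begin{gather*}
L_k=\frac1{j(-w_k)}\sum_{n\in\Z}\frac{p^{n(n-1)/2}w_k^n}{1+p^n},\\
\Pi_{k,a}=\frac{J^3}{j(-1)j(-w_k)}\times
\begin{cases}
\dfrac{j(-q^{4a})j(-q^{4a}w_k)}{j(q^{4a})},&0<a<\ell,\\[3ex]
\displaystyle\frac{j(w_k)}{4\ell}\sum_{r=0}^{4\ell-1}\frac{j(w_k^r)j(w_k^{r+1})}{j(-w_k^r)j(-w_k^{r+1})},&a=0.
\end{cases}
\end{gather*}
For the third, let $I=\{a:0<a<2\ell,\ a\not\equiv2 \bmod 4\}$. The sum $\sum_{a\in I}a^2$ is $\ell(2\ell^2-1)$ for odd $\ell$ and $\ell(2\ell^2-2\ell+1)$ for even $\ell$, so we may define integers
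$$
K=\frac{\ell-1}{\ell}\sum_{a\in I}a^2,\qquad b_r=4r+2(\ell-1)\sum_{a\in I}a(a-1)\quad(r\in\Z).
$$
Let $E=(q^4;q^4)_\infty$ for odd $\ell$ and $E=(q^2;q^2)_\infty$ for even $\ell$, and put
\begin{gather*}
G(x)=E^{\ell-1}\prod_{\substack{\zeta^\ell=1\\ \zeta\ne1}}\ \prod_{a\in I}\bigl((\zeta x)^a,q^4(\zeta x)^{-a};q^4\bigr)_\infty,\qquad
\Delta=\prod_{\substack{n\ge1\\ n\not\equiv2\bmod4}}\bigl(1-q^{n/\gcd(n,\ell)}\bigr)^{\gcd(n,\ell)},\\
D_r=\frac{J^3\,j(q^K;p^K)}{\ell K\,\Delta\,(p^K;p^K)_\infty^3\,j(-q^{b_r})}\sum_{\omega^{\ell K}=1}\omega^{-r}G(\omega)\,\frac{j(-\omega^{-\ell}q^{b_r+1})}{j(\omega^{-\ell}q)}.
\end{gather*}
Thus $\Pi_{k,a}$ and $D_r$ are finite sums of infinite products in integral powers of $q$.

\begin{thm}\label{formula}
Let $\ell\ge2$, let $0\le d<\ell$, and let $f$ be a weight whose period divides $2\ell$. Put $\epsilon_k=(-1)^{k(k+1)/2}$ if $\ell$ divides $d+k(k+1)/2$, and $\epsilon_k=0$ otherwise. Then
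\begin{multline*}
\sum_{n\ge0}N_f(\ell n+d)q^n=\bar f\,D_d\\
+2\sum_{k=0}^{\ell-1}\bigl(f(k)-f(k+1)\bigr)\Bigl\{\epsilon_k\,q^{-(d+k(k+1)/2)/\ell}L_k+\sum_{a=0}^{\ell-1}(-1)^a\,\Pi_{k,a}\,D_{d-a(2a+2k+1)}\Bigr\}.
\end{multline*}
\end{thm}

For $f=f_{s,\ell}-f_{t,\ell}$ the left side is $R_{st}(d)$. Here $\bar f=0$ and at most eight values of $k$ contribute, so the formula has at most eight Lambert series and fewer than $80\ell^5$ products. For small $\ell$ it is of course much longer than the formulas in \cite{LO}. By taking $\ell$ to be a common multiple, one covers any modulus on any arithmetic progression.

We next ask which differences vanish. There are four companions to \eqref{five}.

\begin{thm}\label{eight}
For all $n\ge0$, we have
\begin{align*}
N_2(2,8,4n)&=N_2(3,8,4n),& N_2(1,8,4n+1)&=N_2(4,8,4n+1),\\
N_2(1,8,4n+2)&=N_2(2,8,4n+2),& N_2(0,8,4n+3)&=N_2(3,8,4n+3).
\end{align*}
\end{thm}

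These are visible in a short table, and we do not claim to be the first to notice them. Their importance here is that they complete the list. Each of the six identities in \eqref{five} and Theorem \ref{eight} has a weight $f_{s,\ell}-f_{t,\ell}$. For $0\le d<20$, let $V_d$ be the $\Q$-span of the weights of the one or two identities which apply to the residue class $d$ modulo $20$. If $f\in V_d$, then $N_f$ vanishes on this class.

\begin{thm}\label{complete}
If $f$ is a weight and $f\notin V_d$, then there is a constant $C>0$ such that
$$
|N_f(n)|\ge Cn^{-1/2}\exp\Bigl(\frac\pi5\sqrt{\frac n2}\Bigr)
$$
for all sufficiently large $n\equiv d\pmod{20}$. In particular, for fixed $\ell$, $s$, and $t$, the equation $N_2(s,\ell,n)=N_2(t,\ell,n)$ has only finitely many solutions besides those given by \eqref{five} and Theorem \ref{eight}.
\end{thm}

The constant $\pi/5$ is best possible, as weights of period $5$ and mean $0$ show.

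Finally, we show that formulas as short as those in \cite{LO} cannot exist in general. Call $Cq^m\prod_{n\ge1}(1-q^n)^{u(n)}$ a \emph{single product} if $u:\Z\to\Z$ is even and periodic. All of the products in the main theorems of \cite{LO} have this form.

\begin{thm}\label{single}
Let $\ell\ge11$ with $\ell\notin\{12,14,16,18,24,30\}$. For no $s$, $t$, and $d$ is there a single product $Y$ such that
\begin{equation}\label{small}
R_{st}(d)-Y=O\Bigl(\exp\frac{\pi^2}{4\ell(1-q)}\Bigr)\qquad\text{as }q\to1^-.
\end{equation}
\end{thm}

The series $L_k$ and the Lambert terms of the type used in \cite{LO} are sums of polynomial growth in $1/(1-q)$ divided by some $j(\pm q^b;q^{4\ell})$, and the reciprocal of the latter is $O(\exp\frac{\pi^2}{8\ell(1-q)})$. So, for these $\ell$, no rank difference is a single product plus a combination of such terms and powers of $q$.

The proof of Theorem \ref{formula} begins as in \cite{ASD,LO}, by splitting Lambert series into residue classes. This dissects a theta function times the series we want, and the problem is to divide by that theta function. Multiplying by its conjugates is a classical device (see Kolberg \cite{Ko}), but expanding the result gives a very large number of terms. We instead regard the product of the conjugates as a special value of a theta function in a second variable, and interpolate it at roots of unity.

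Theorems \ref{complete} and \ref{single} depend on asymptotics. The circle method was applied to Dyson's rank by Bringmann \cite{Br} and to its differences for all odd moduli by Bringmann and Kane \cite{BK}. Jennings-Shaffer and Reihill \cite{JSR} found full asymptotic expansions for the $M_2$-rank at roots of unity and deduced a number of inequalities. Our estimates are versions of theirs, with short proofs included to fix the constants we need. We combine them with the Galois action on the Fourier coefficients of $f$.

Section 2 contains the generating functions. In Section 3 we prove the product identities behind Theorems \ref{formula} and \ref{eight}, and in Section 4 the two asymptotic lemmas. The four theorems are proved in Section 5.

\section{Preliminaries}

Jacobi's triple product identity reads $j(z;q)=\sum_{n\in\Z}(-1)^nq^{n(n-1)/2}z^n$, and we have
\begin{equation}\label{shift}
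j(q^az;q)=(-z)^{-a}q^{-a(a-1)/2}j(z;q)\qquad(a\in\Z).
\end{equation}
Let
$$
\theta(q)=j(q^3;q^4)=\sum_{n\in\Z}(-1)^nq^{2n^2+n}=\frac{(q^2;q^2)_\infty}{(-q;q^2)_\infty}.
$$
Then $1/\theta(q)=\sum\podd(n)q^n$, where $\podd(n)$ counts the partitions of $n$ without repeated odd parts. We start from the known formula (see \cite[Sections 2 and 3]{JS})
\begin{equation}\label{gf}
\cR(z;q):=\sum_{m,n}N_2(m,n)z^mq^n=\frac{1-z}{\theta(q)}\sum_{n\in\Z}\frac{(-1)^nq^{2n^2+n}}{1-zq^{2n}}.
\end{equation}
Pairing $n$ with $-n$ gives
\begin{equation}\label{paired}
\theta(q)\cR(z;q)=1+\sum_{n\ge1}(-1)^nq^{2n^2+n}\Bigl(\frac{1-z}{1-zq^{2n}}+\frac{1-z^{-1}}{1-z^{-1}q^{2n}}\Bigr).
\end{equation}

Let $f$ be a weight, and put $F_f(q)=\sum N_f(n)q^n$ and $g(k)=f(k)-f(k+1)$. Expanding \eqref{paired} and replacing each $z^m$ by $f(m)$, we find that
$$
\theta(q)F_f(q)=f(0)+2\sum_{k\ge0}g(k)\sum_{n\ge1}(-1)^nq^{2n^2+(2k+1)n}.
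$$
If the period of $f$ divides $2\ell$, then $g(k+2\ell)=g(k)$ and $g(2\ell-1-k)=-g(k)$. Hence
\begin{equation}\label{S}
\theta(q)F_f(q)=f(0)+2\sum_{k=0}^{\ell-1}g(k)S(2k+1),\qquad S(b):=\sum_{n\ne0}\frac{(-1)^nq^{2n^2+bn}}{1-q^{4\ell n}}.
\end{equation}

We need a second decomposition of $F_f$. Write $e(\alpha)=e^{2\pi i\alpha}$ and $\cR(e(\alpha);q)=\sum A(\alpha,n)q^n$. A weight has a unique finite expansion over rational $\alpha\in[0,\frac12]$,
\begin{equation}\label{fourier}
f(m)=\sum_\alpha c_\alpha\cos(2\pi\alpha m),\qquad\text{and then}\qquad N_f(n)=\sum_\alpha c_\alpha A(\alpha,n).
\end{equation}
Since $f$ has rational values, the $c_\alpha$ with $\alpha$ of exact denominator $c$ are the Galois conjugates of $c_{1/c}\in\Q(\cos\frac{2\pi}c)$. In particular, either all or none of them vanish. For $f=f_{s,\ell}-f_{t,\ell}$, only the $\alpha=r/\ell$ occur, and
\begin{equation}\label{cr}
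c_{r/\ell}\ \text{ is a positive multiple of }\ \cos\frac{2\pi rs}\ell-\cos\frac{2\pi rt}\ell .
\end{equation}
In this case $c_0=0$ and $c_{1/\ell}\ne0$.

\section{Infinite Product Identities}

We first show that the $D_r$ form the $\ell$-dissection of $1/\theta(q)$.

\begin{lem}\label{pod}
For $\ell\ge2$ and $r\in\Z$, we have $\sum_{n\in\Z}\podd(\ell n+r)q^n=D_r$.
\end{lem}

\begin{proof}
Fix $q$ and put $H(x)=E\prod_{a\in I}(x^a,q^4x^{-a};q^4)_\infty$. This is holomorphic on $\C^*$, and $G(x)$ is the product of the $H(\zeta x)$ over the $\ell$th roots of unity $\zeta\neq1$. Suppose that $x^\ell=q$. Sorting the factors of $\theta(x)=\prod_{n\not\equiv2\bmod4}(1-x^n)$ according to $n$ modulo $4\ell$ shows that $H(x)=\theta(x)$. Also $\prod_{x^\ell=q}\theta(x)=\Delta$, and so $1/\theta(x)=G(x)/\Delta$. Therefore
\begin{equation}\label{trace}
\sum_{n\in\Z}\podd(\ell n+r)q^n=\frac{\Gamma(q)}{\Delta},\qquad\text{where}\quad\Gamma(X):=\frac1\ell\sum_{x^\ell=X}x^{-r}G(x).
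\end{equation}

The function $\Gamma$ is holomorphic on $\C^*$. Since $\ell$ divides $\sum_{a\in I}a^2$ and $\sum_{a\in I}a\equiv\ell\pmod2$, equation \eqref{shift} gives $G(q^4x)=q^{-b_0}x^{-\ell K}G(x)$, and thus $\Gamma(pX)=q^{-b_r}X^{-K}\Gamma(X)$. With $c=-q^{b_r}$, we claim that
\begin{equation}\label{interp}
\frac{\Gamma(X)}{j(X^K;p^K)}=\frac{J^3}{K(p^K;p^K)_\infty^3}\sum_{\xi^K=1}\Gamma(\xi)\frac{j(cX/\xi)}{j(c)j(X/\xi)}.
\end{equation}
Both sides are multiplied by $c^{-1}$ under $X\mapsto pX$. Both have at most simple poles, lying in the sets $\xi p^{\Z}$ with $\xi^K=1$. At $X=\xi$, both have principal part
$$
\frac{\Gamma(\xi)}{K(p^K;p^K)_\infty^3\,(1-X/\xi)}.
$$
Their difference is therefore a Laurent series $\sum a_nX^n$ on $\C^*$ with $a_np^n=c^{-1}a_n$. As $c\notin p^\Z$, it vanishes. Now take $X=q$ in \eqref{interp}, insert the definition of $\Gamma(\xi)$, and use \eqref{trace}.
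\end{proof}

In the next lemma $p$ is any base with $0<|p|<1$, and again $j(z)=j(z;p)$ and $J=(p;p)_\infty$. Let
$$
\Lambda(u,w)=\sum_{n\in\Z}\frac{(-1)^np^{n(n-1)/2}(uw)^n}{1-up^n},\qquad
\Lambda^*(w)=\sum_{n\ne0}\frac{(-1)^np^{n(n-1)/2}w^n}{1-p^n},
$$
$$
L(w)=\frac{\Lambda(-1,w)}{j(-w)},\qquad\Pi(u,w)=\frac{J^3j(-u)j(-uw)}{j(u)j(-1)j(-w)},
$$
and
\begin{equation}\label{Z}
Z(x)=\frac{xj'(x)}{j(x)}=\sum_{n\ge1}\frac{p^n/x}{1-p^n/x}-\sum_{n\ge0}\frac{xp^n}{1-xp^n}.
\end{equation}
Note that $Z(px)=Z(x)-1$ and $Z(-1)=\frac12$. The following identities are standard in the theory of Appell--Lerch sums.

\begin{lem}\label{appell}
If none of $u$, $uw$, $w$, $-w$ lies in $p^\Z$, then
\begin{align}
\Lambda(u,w)&=j(uw)L(w)+\Pi(u,w),\label{a1}\\
\frac{j(w)}{j(uw)}\Pi(u,w)&=Z(uw)-Z(u)-Z(-w)+\tfrac12,\label{a2}\\
\Lambda^*(w)&=j(w)L(w)-Z(-w)-\tfrac12,\label{a3}\\
\frac{\Lambda(u,w)}{j(uw)}&=\frac{1+\Lambda^*(w)+Z(uw)-Z(u)}{j(w)}.\label{a4}
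\end{align}
\end{lem}

\begin{proof}
The function $m(x,p,z)=\Lambda(xz/p,p/x)/j(z)$ satisfies \cite[Theorem 3.3]{HM1}
$$
m(x,p,z_1)-m(x,p,z_0)=\frac{z_0J^3j(z_1/z_0)j(xz_0z_1)}{j(z_0)j(z_1)j(xz_0)j(xz_1)}
$$
whenever the denominator is nonzero. By \eqref{shift}, the case $(x,z_0,z_1)=(p/w,-w,uw)$ is \eqref{a1}.

Both sides of \eqref{a2} are invariant under $u\mapsto pu$. They have at most simple poles, at $u=1$ and $u=w^{-1}$ modulo $p^\Z$, and both have principal part $1/(1-u)$ at $u=1$. Their difference is an elliptic function with at most one simple pole, hence a constant, and it vanishes at $u=-1$.

Now substitute \eqref{a2} into \eqref{a1}, subtract $1/(1-u)$, and let $u\to1$. Since
$$
-Z(u)=\frac1{1-u}-1+O(1-u),\qquad\frac{j(uw)}{j(w)}=1-(1-u)Z(w)+O\bigl((1-u)^2\bigr),
$$
we get \eqref{a3}. Equation \eqref{a4} follows from the other three.
\end{proof}

\section{Two Lemmas}

For a root of unity $\zeta$ of order $k$, put $\kappa=k$ if $k$ is odd, $\kappa=k/2$ if $4\mid k$, and $\kappa=\infty$ if $k\equiv2\pmod4$. We write $q=\zeta e^{-h}$ with $\re h>0$, and set $T=\frac{\pi^2}8\re(1/h)$.

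With $q=e(\tau)$, the function $q^{1/8}\theta(q)=\eta(\tau)\eta(4\tau)/\eta(2\tau)$ is a modular form of weight $\frac12$ with no zeros in the upper half-plane. At a cusp with denominator $k$, its expansion has leading exponent $\frac1{32}$, $\frac18$, or $0$ in the three cases above. Hence, uniformly for $|h|\ll1$ and $\re(1/h)\gg k^2$,
\begin{equation}\label{size}
|\theta(\zeta e^{-h})|\asymp|kh|^{-1/2}e^{-T/\kappa^2}.
\end{equation}
Estimating \eqref{paired} term by term, we deduce in the same range that
\begin{equation}\label{trivial}
\cR(z;\zeta e^{-h})\ll(\re h)^{-2}e^{T/\kappa^2}\qquad(|z|=1).
\end{equation}

When $\kappa$ is finite, it is the order of $\zeta^2$, and we define
$$
\chi(n)=(-1)^n\zeta^{2n^2+n},\qquad\gamma(\zeta)=\sum_{a=0}^{\kappa-1}\chi(a)\cos\frac{(4a+1)\pi}{4\kappa}.
$$
Since $(-\zeta)^\kappa=-1$, we have $\chi(n+\kappa)=-\chi(n)$. With $\|\cdot\|$ the distance to the nearest integer, let
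$$
\lambda(\alpha,\zeta)=\max\Bigl(0,\frac{1-4\|\kappa\alpha\|}{\kappa}\Bigr),
$$
and let $\lambda(\alpha,\zeta)=0$ when $\kappa=\infty$.

\begin{lem}\label{local}
Fix $\zeta$, a root of unity $z=e(\alpha)\ne1$, and $\varepsilon>0$. Let $h\to0$ in a fixed sector $|\arg h|\le\vartheta<\pi/2$. If $\lambda(\alpha,\zeta)=0$, then $\cR(z;\zeta e^{-h})=O(e^{\varepsilon/|h|})$. Otherwise there are $a\in\Z$ and $\beta$ with $z\zeta^{2a}=e(\beta)$ and $|\beta|=\|\kappa\alpha\|/\kappa<1/(4\kappa)$, and
\begin{equation}\label{localeq}
\cR(z;\zeta e^{-h})=\sqrt{\frac\pi{8h}}\;\frac{(1-z)\chi(a)e^{-\pi i\beta-h/8}}{\gamma(\zeta)}\;
\frac{\exp\bigl(\frac{\pi^2}{8h}(\kappa^{-2}+16\beta^2)\bigr)}{\sin\bigl(\frac\pi\kappa(a-\pi i\beta/h)\bigr)}+O(e^{\varepsilon/|h|}).
\end{equation}
\end{lem}

\begin{proof}
For $\kappa=\infty$ this follows from \eqref{trivial}, so let $\kappa$ be finite. Poisson summation on each residue class modulo $\kappa$ gives
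\begin{equation}\label{poisson}
\begin{aligned}
\theta(\zeta e^{-h})&=\frac{e^{h/8}}\kappa\sqrt{\frac\pi{2h}}\sum_{m\text{ odd}}e^{-\pi^2m^2/(8\kappa^2h)}\sum_{a=0}^{\kappa-1}\chi(a)e^{-\pi im(4a+1)/(4\kappa)}\\
&=\frac{2e^{h/8}}\kappa\sqrt{\frac\pi{2h}}\,e^{-\pi^2/(8\kappa^2h)}\bigl(\gamma(\zeta)+O(e^{-8T/\kappa^2})\bigr).
\end{aligned}
\end{equation}
Comparison with \eqref{size} shows that $\gamma(\zeta)\ne0$.

The terms with $n\equiv a\pmod\kappa$ of the sum in \eqref{gf} are the residues at $x\in a+\kappa\Z$ of
$$
\Phi_a(x)=\chi(a)\,e^{-2hx^2}\cdot\frac{e^{-hx}}{1-z\zeta^{2a}e^{-2hx}}\cdot\frac{\pi/\kappa}{\sin(\pi(x-a)/\kappa)}.
$$
The other poles of $\Phi_a$ are the points $x=\pi i\beta/h$ with $e(\beta)=z\zeta^{2a}$. They are distinct from the former because $z\ne1$. As $a$ runs modulo $\kappa$, these $\beta$ run once through $\alpha+\kappa^{-1}\Z$. At most one of them satisfies $|\beta|<1/(4\kappa)$, and one does precisely when $\lambda(\alpha,\zeta)>0$.

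Choose $\delta>0$ so small that no $\beta$ satisfies $1-\delta\le4\kappa|\beta|<1$, and integrate $\Phi_a$ along the lines
$$
x=\pm\frac{(1-\delta)\pi i}{4\kappa h}+v,\qquad v\in\mathbb R.
$$
On these lines $|e^{-2hx^2}|=\exp(-2v^2\re h+(1-\delta)^2T/\kappa^2)$. The middle factor of $\Phi_a$ is bounded, since the sector condition keeps $hx$ at a positive distance from the points $\pi i\beta$. The last factor is $O(\exp(-2(1-\delta)T/\kappa^2))$. By the residue theorem, the sum in \eqref{gf} equals
$$
\frac{\pi\chi(a)\,e^{2\pi^2\beta^2/h-\pi i\beta}}{2\kappa h\,\sin\bigl(\frac\pi\kappa(a-\pi i\beta/h)\bigr)}+O\bigl(|h|^{-1/2}e^{(\delta^2-1)T/\kappa^2}\bigr),
$$
where the first term comes from the pole with $|\beta|<1/(4\kappa)$ and is absent if there is none. Multiply by $1-z$, divide by \eqref{poisson}, and take $\delta$ small.
\end{proof}

If $\lambda=\lambda(\alpha,\zeta)>0$, then \eqref{localeq} shows that, uniformly in the sector,
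\begin{equation}\label{lead}
\cR(e(\alpha);\zeta e^{-h})\sim C(\alpha,\zeta)\sqrt{\pi/h}\;e^{\pi^2\lambda^2/(8h)}
\end{equation}
for a constant $C(\alpha,\zeta)$. We need it in two cases. Noting that $\gamma(1)=1/\sqrt2$, we have
\begin{equation}\label{C}
C(\alpha,1)=2\sin\pi\alpha\quad(0<\alpha<\tfrac14),\qquad
C(\alpha,\zeta)=\frac{(1-z)\chi(a)}{\sqrt8\,\gamma(\zeta)\sin(\pi a/\kappa)}\quad(z\zeta^{2a}=1).
\end{equation}
To pass to coefficients, let
$$
W_\lambda(n)=\frac{e^{\pi\lambda\sqrt{n/2}}}{2\sqrt n},\qquad\lambda_\alpha=\max_\zeta\lambda(\alpha,\zeta),\qquad
B_\alpha(n)=\sum_{\zeta:\ \lambda(\alpha,\zeta)=\lambda_\alpha}C(\alpha,\zeta)\zeta^{-n}.
$$
For $\alpha\in\Q\setminus\Z$ we have $0<\lambda_\alpha<1$, and the last sum is finite.

\begin{lem}\label{coeff}
For $\alpha\in\Q\setminus\Z$, we have $A(\alpha,n)=(B_\alpha(n)+o(1))W_{\lambda_\alpha}(n)$ as $n\to\infty$. Also $A(0,n)\sim W_1(n)/\sqrt{8n}$.
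\end{lem}

\begin{proof}
Put $\lambda=\lambda_\alpha$ and $\sigma=\pi\lambda/\sqrt{8n}$. Apply Cauchy's formula on $|q|=e^{-\sigma}$, using the Farey dissection of order $\lfloor\sigma^{-1/2}\rfloor$. On the arc about $\zeta$ we have $h=\sigma+iy$ with $|h|\ll\sqrt\sigma/k$. Thus \eqref{trivial} applies, with $T=n\sigma\lambda^{-2}\cos^2(\arg h)$. The arcs with $\kappa>2/\lambda$, and the points of the other arcs with $\cos(\arg h)<\lambda/2$, therefore contribute $O(ne^{5n\sigma/4})$. This is negligible compared with $W_\lambda(n)=e^{2n\sigma}/(2\sqrt n)$.

There remain finitely many $\zeta$, with $h$ in a fixed sector. By Lemma \ref{local}, those with $\lambda(\alpha,\zeta)<\lambda$ are negligible too. For the others we use \eqref{lead}. Laplace's method at the saddle point $y=0$ gives
$$
\frac1{2\pi}\int\sqrt{\frac\pi h}\,\exp\Bigl(nh+\frac{n\sigma^2}h\Bigr)dy\sim\frac{e^{2n\sigma}}{2\sqrt n},
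$$
and the integral of the absolute value has the same order. This proves the first statement. The second follows in the same way, with $\lambda=1$, from $1/\theta(e^{-h})\sim\sqrt{h/\pi}\,e^{\pi^2/(8h)}$.
\end{proof}

We record the cases with denominators $3$ to $6$. Directly from the definition, $\gamma(\bar\zeta)=\overline{\gamma(\zeta)}$ and
\begin{gather*}
\gamma(e(\tfrac13))=\frac{1-e(\frac13)}{\sqrt2},\qquad\gamma(e(\tfrac18))=\sqrt2\,e^{-5\pi i/16},\qquad\gamma(e(\tfrac38))=\sqrt2\,e^{-3\pi i/16},\\
\gamma(e(\tfrac15))=\sqrt{5/2},\qquad\gamma(e(\tfrac25))=-e(\tfrac25)\sqrt{5/2}.
\end{gather*}
With $\rho=(1+\sqrt5)/2$, equation \eqref{C} then yields the following table. The third column lists the orders of the $\zeta$ at which $\lambda_\alpha$ is attained.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|l}
\alpha&\lambda_\alpha&k&B_\alpha(n)\\ \hline
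1/6&1/3&1&1\\
1/3&1/3&3&-\frac2{\sqrt3}\cos\frac{2\pi n}3\\
1/4&1/4&8&\cos\frac{(5-4n)\pi}{16}-\cos\frac{(3-12n)\pi}{16}=2\sin\frac{(2n-1)\pi}4\sin\frac{(4n+1)\pi}{16}\\
1/5&1/5&1,5&2\sin\frac\pi5+\frac2{\sqrt5}\bigl(\rho^{-1}\sin\frac{2\pi(n-3)}5+\sin\frac{4\pi(n-1)}5\bigr)\\
2/5&1/5&5&\frac2{\sqrt5}\bigl(-\rho\sin\frac{2\pi(n-2)}5+\sin\frac{4\pi(n-2)}5\bigr)
\end{array}
\end{equation}
After division by $\frac2{\sqrt5}\sin\frac\pi5$, the last two rows take values $B_1,B_2\in\Q(\sqrt5)$:
\begin{equation}\label{table5}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
n\bmod5&0&1&2&3&4\\ \hline
B_1&3\rho^{-1}&\rho&\sqrt5&\rho^{-1}&3\rho\\
B_2&2\rho&\rho&0&-\rho&-2\rho
\end{array}
\end{equation}

\section{Proofs of Theorems \ref{formula}--\ref{single}}

We begin with the general formula.

\begin{proof}[Proof of Theorem \ref{formula}]
Put $y=q^\ell$. In this proof $p$, $w_k$, $L_k$, and $\Pi_{k,a}$ are formed with $y$ in place of $q$. Fix $k$ and write $b=2k+1$ and $w=w_k$, so that $L_k=L(w)$ and $\Pi_{k,a}=\Pi(y^{4a},w)$ for $0<a<\ell$. For $n=a+\ell r$ we have
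$$
(-1)^nq^{2n^2+bn}=(-1)^aq^{a(2a+b)}\cdot(-1)^rp^{r(r-1)/2}(y^{4a}w)^r,\qquad q^{4\ell n}=y^{4a}p^r.
$$
Consequently
\begin{equation}\label{split}
S(b)=\Lambda^*(w)+\sum_{a=1}^{\ell-1}(-1)^aq^{a(2a+b)}\Lambda(y^{4a},w)
\end{equation}
and
\begin{equation}\label{thetasplit}
\sum_{a=0}^{\ell-1}(-1)^aq^{a(2a+b)}j(y^{4a}w)=\sum_{n\in\Z}(-1)^nq^{2n^2+bn}=(-q)^{-k(k+1)/2}\theta(q).
\end{equation}
The last step is the substitution $n\mapsto n-k/2$ for even $k$ and $n\mapsto-n-(k+1)/2$ for odd $k$.

Up to sign, $w$ is an odd power of $y$. So none of $\pm w$, $y^{4a}w$, $-w^r$ lies in $p^\Z$, and Lemma \ref{appell} is available for $u=y^{4a}$ with $0<a<\ell$ and for $u=-w^r$. Average \eqref{a2} over $u=-w^r$ with $0\le r<4\ell$. The left side becomes $\Pi_{k,0}$. The right side telescopes, and since $w^{4\ell}=p^{2\ell+b}$ we obtain $\Pi_{k,0}=-b/(4\ell)-Z(-w)$. Thus \eqref{a3} becomes
$$
\Lambda^*(w)=j(w)L_k+\Pi_{k,0}+\frac b{4\ell}-\frac12.
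$$
Inserting this and \eqref{a1} into \eqref{split}, and using \eqref{thetasplit}, we get
$$
S(2k+1)=\frac{2k+1}{4\ell}-\frac12+(-q)^{-k(k+1)/2}\theta(q)L_k+\sum_{a=0}^{\ell-1}(-1)^aq^{a(2a+2k+1)}\Pi_{k,a}.
$$
Summation by parts gives
$$
f(0)+2\sum_{k=0}^{\ell-1}g(k)\Bigl(\frac{2k+1}{4\ell}-\frac12\Bigr)=\frac{f(0)+2f(1)+\dots+2f(\ell-1)+f(\ell)}{2\ell}=\bar f.
$$
Therefore \eqref{S} takes the form
$$
F_f(q)=\frac{\bar f}{\theta(q)}+2\sum_{k=0}^{\ell-1}g(k)\Bigl\{(-q)^{-k(k+1)/2}L_k+\sum_{a=0}^{\ell-1}(-1)^a\,\Pi_{k,a}\frac{q^{a(2a+2k+1)}}{\theta(q)}\Bigr\}.
$$
Here $L_k$ and $\Pi_{k,a}$ are Laurent series in $y$. We extract the terms with exponent congruent to $d$ modulo $\ell$ by Lemma \ref{pod}, divide by $q^d$, and replace $y$ by $q$.
\end{proof}

The identities modulo $8$ come from Lemma \ref{appell} with $p=q^4$.

\begin{proof}[Proof of Theorem \ref{eight}]
Let
$$
U(u;q)=\frac1{\theta(q)}\sum_{n\in\Z}\frac{(-1)^nq^{2n^2+n}}{1-uq^{4n}}=\frac{\Lambda(u,q^3/u)}{j(q^3)}.
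$$
In \eqref{gf}, write $1/(1-zq^{2n})=(1+zq^{2n})/(1-z^2q^{4n})$ and replace $n$ by $-n$ in the second of the resulting sums. If $z=-1$, first set aside the term $n=0$. This gives
\begin{align}
\cR(z;q)&=(1-z)U(z^2;q)+(1-z^{-1})U(z^{-2};q)\qquad(|z|=1,\ z^2\ne1),\label{RU}\\
\theta(q)\cR(-1;q)&=1+4\Lambda^*(q^3).\label{Rminus}
\end{align}
Let $\varphi(q)=\sum_{n\in\Z}q^{n^2}$. Jacobi's two-square theorem states that
$$
\frac{\varphi(q)^2-1}4=\sum_{n\ge0}\Bigl(\frac{q^{4n+1}}{1-q^{4n+1}}-\frac{q^{4n+3}}{1-q^{4n+3}}\Bigr)=\sum_{n\ge1}\frac{q^n}{1+q^{2n}}.
$$
By \eqref{Z}, it follows that $4Z(q^3)=\varphi(q)^2-1$ and $4Z(u)=2-(u-u^{-1})\varphi(q^4)^2$ for $u\in\{-1,i\}$. For these $u$ we have $q^3/u=(uq)^3$ and $(uq)^4=p$. Hence \eqref{a4}, together with \eqref{Rminus} at $uq$, yields
$$
4U(u;q)=\cR(-1;uq)+\frac{\varphi(q)^2+(u-u^{-1})\varphi(q^4)^2}{\theta(uq)}.
$$
Take $u=-1$ and use \eqref{RU}. Then take $u=i$ and replace $q$ by $iq$. We find that
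$$
2\cR(i;q)=\cR(-1;-q)+\frac{\varphi(q)^2}{\theta(-q)},\qquad
4U(i;iq)=\cR(-1;-q)+\frac{\varphi(iq)^2+2i\varphi(q^4)^2}{\theta(-q)}.
$$
(The first is a known relation between mock theta functions; see \cite{GM,Mc}.) Let $q$ be real and write $\varphi(q)=a+b$ with $a=\varphi(q^4)$. Then $\varphi(iq)=a+ib$, and the imaginary part of $(1-i)((a+ib)^2+2ia^2)$ is $(a+b)^2$. The two displayed equations therefore imply
\begin{equation}\label{imag}
2\im\bigl((1-i)U(i;iq)\bigr)=\cR(i;q)-\cR(-1;-q).
\end{equation}

Fix $n$, put $n_s=N_2(s,8,n)$, and let $x_1+ix_2$ be the coefficient of $q^n$ in $U(i;q)$. Equation \eqref{RU} at $z=\pm e(\frac18)$ gives
$$
n_0-n_4\pm\sqrt2(n_1-n_3)=2x_1\pm\sqrt2(x_2-x_1).
$$
So $(1-i)(x_1+ix_2)=n_0+n_1-n_3-n_4+i(n_1-n_3)$, and \eqref{imag} says that
$$
\im\Bigl(i^n\bigl(n_0+n_1-n_3-n_4+i(n_1-n_3)\bigr)\Bigr)=
\begin{cases}n_1-2n_2+n_3,&n\text{ even},\\ n_0-n_1-n_3+n_4,&n\text{ odd}.\end{cases}
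$$
For $n\equiv0,1,2,3\pmod4$ this reads $n_2=n_3$, $n_1=n_4$, $n_1=n_2$, and $n_0=n_3$, respectively.
\end{proof}

Next we show that there are no further relations.

\begin{proof}[Proof of Theorem \ref{complete}]
Let $n\to\infty$ with $n\equiv d\pmod{20}$, and expand $f$ as in \eqref{fourier}. Each identity in Theorem \ref{eight} compares two residues of opposite parity, so by \eqref{cr} its weight has $c_{1/2}\ne0$. One of these weights lies in $V_d$. Subtracting a rational multiple of it from $f$ changes neither $N_f(n)$ nor the hypothesis, so we may assume that $c_{1/2}=0$.

We show that $|N_f(n)|\gg W_{1/5}(n)$ by applying Lemma \ref{coeff}. Since the $B_\alpha$ are periodic, it is enough to find a leading term whose coefficient does not vanish for any $n$ in our class. If $c_0\ne0$, then $c_0A(0,n)$ dominates. So assume that $c_0=0$, and let $c$ be the largest denominator of an $\alpha$ with $c_\alpha\ne0$. By Galois conjugacy, $c_{1/c}\ne0$.

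Suppose that $c\ge7$. Every $\alpha$ which occurs satisfies $\alpha\ge1/c$ and $\|2\alpha\|\ge1/c$. Thus $\lambda(\alpha,\zeta)\le\frac12(1-4/c)$ if $\kappa=2$, while $\lambda(\alpha,\zeta)\le\frac13<1-4/c$ if $\kappa\ge3$. If $\kappa=1$, then $\lambda(\alpha,\zeta)\le1-4/c$, with equality only for $\alpha=1/c$. Hence
$$
N_f(n)\sim2c_{1/c}\sin(\pi/c)\,W_{1-4/c}(n).
$$

Suppose now that $c\le6$, so that only the $\alpha$ in \eqref{table} occur. The coefficient of $W_{1/3}(n)$ is
$$
c_{1/6}-\frac2{\sqrt3}\,c_{1/3}\cos\frac{2\pi n}3.
$$
As $c_{1/6}$ and $c_{1/3}$ are rational, this never vanishes unless both are zero. If they are, then the coefficient of $W_{1/4}(n)$ is $c_{1/4}B_{1/4}(n)$, which never vanishes unless $c_{1/4}=0$.

We are left with the case where only $c_{1/5}=x\in\Q(\sqrt5)$ and its conjugate $c_{2/5}=x'$ are nonzero. The coefficient of $W_{1/5}(n)$ is a nonzero multiple of $xB_1+x'B_2$. If it vanishes, then $B_1$ and $B_2$ have the same norm. For $d\equiv0,2,4\pmod5$, the pairs of norms in \eqref{table5} are $(-9,-4)$, $(-5,0)$, and $(-9,-4)$, so this is impossible. For $d\equiv1,3\pmod5$, the $\Q$-linear map $x\mapsto xB_1+x'B_2$ is nonzero at $x=1$, so its kernel has dimension at most one. The kernel contains the value of $c_{1/5}$ for the weight of the corresponding identity in \eqref{five}, and is therefore spanned by it. Since $f\notin V_d$, our $x$ is not in the kernel. This proves the lower bound.

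For the last assertion, suppose that $f=f_{s,\ell}-f_{t,\ell}\in V_d$. Since $c_{1/\ell}\ne0$, we have $\ell\in\{2,4,5,8\}$. Then one of $c_{1/5}$ and $c_{1/8}$ is zero, so $f$ is a multiple of just one of the weights spanning $V_d$. Comparing periods and supports shows that it is that weight.
\end{proof}

It remains to exclude single products.

\begin{proof}[Proof of Theorem \ref{single}]
Put $q=e^{-\ell h}$ with $h\to0^+$, and let $X=\exp(\pi^2/(8\ell^2h))$. The error in \eqref{small} is then $O(X^2)$.

Let $Y$ be a nonzero single product whose exponents $u(n)$ have period $N$. Up to a monomial, $Y$ is
$$
(q^N;q^N)_\infty^{u(0)}\prod_{a=1}^{N-1}(q^a,q^{N-a};q^N)_\infty^{u(a)/2}.
$$
Let $\tilde q=X^{-32\ell/N}$. By the inversion formulas for the eta and theta functions, $(q^N;q^N)_\infty$ and $(q^a,q^{N-a};q^N)_\infty$ equal $(\tilde q;\tilde q)_\infty$ and $(e(a/N)\tilde q,e(-a/N)\tilde q;\tilde q)_\infty$, respectively, up to factors of the form $C_0h^{C_1}e^{C_2h}X^{C_3}$. Hence
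\begin{equation}\label{Y}
Y=C_0h^{C_1}e^{C_2h}X^{C_3}\exp\Bigl(-\sum_{m,n\ge1}\frac{\hat u(m)}m\tilde q^{\,mn}\Bigr),\qquad\hat u(m)=\sum_{a\bmod N}u(a)e(am/N).
\end{equation}
Now $\hat u(m)$ is a Galois conjugate of $\hat u(\gcd(m,N))$. So the least $m\ge1$ with $\hat u(m)\ne0$, if there is one, equals $N/\nu$ for an integer $\nu$. Thus:
\begin{itemize}
\item[($*$)] If the last factor in \eqref{Y} is not $1$, then its first nonconstant term is a multiple of $X^{-32\ell/\nu}$ for a positive integer $\nu$. If $\nu=2$, then that factor is a power series in $X^{-16\ell}$.
\end{itemize}

On the other hand, let $f=f_{s,\ell}-f_{t,\ell}$. Then $R_{st}(d)=\ell^{-1}e^{dh}\sum_{\zeta^\ell=1}\zeta^{-d}F_f(\zeta e^{-h})$. We apply \eqref{fourier} and Lemma \ref{local}, and for $\zeta=1$ we expand the reciprocal of the sine in \eqref{localeq} as a geometric series. This gives
\begin{equation}\label{expand}
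R_{st}(d)=\frac2\ell\sqrt{\frac\pi h}\,e^{(d-1/8)h}\sum_{1\le r<\ell/4}c_{r/\ell}\sin\frac{\pi r}\ell\sum_{m\ge0}X^{(\ell-4r)^2-16mr\ell}+O(X^{\mu^2+\varepsilon}),
\end{equation}
where $\mu$ is the largest value of $\ell\lambda(r/\ell,\zeta)$ with $c_{r/\ell}\ne0$, $\zeta^\ell=1$, and $\zeta\ne1$. We have $\mu<\ell-8$. Indeed, $\mu\le\ell/2$ suffices for $\ell\ge17$, while $\mu\le1,1,5$ for $\ell=11,13,15$.

Suppose that \eqref{small} holds. The leading term of \eqref{expand} is the one with $r=1$ and $m=0$, so $Y\neq0$. The ratio of this term to $C_0h^{C_1}e^{C_2h}X^{C_3}$ tends to $1$ faster than any power of $h$, which forces the two to be equal. We may therefore compare the subsequent terms with ($*$).

If $c_{2/\ell}\ne0$, then the second exponent in \eqref{expand} is $(\ell-8)^2$, which is smaller than the first by $8(\ell-6)$. So $\nu=4\ell/(\ell-6)$ is an integer. This means that $\ell-6$ divides $24$, which we have excluded.

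Hence $c_{2/\ell}=0$. By \eqref{cr} we have $s+t=\ell/2$, so $\ell$ is even and $\ell\ge20$. Moreover, $c_{r/\ell}$ is zero for even $r$ and is a positive multiple of $\cos(2\pi rs/\ell)$ for odd $r$. The value $\kappa=2$ occurs only if $4\mid\ell$, and then $c_{1/2}=0$, so that $\|2r/\ell\|\ge2/\ell$ whenever $c_{r/\ell}\neq0$. It follows that
\begin{equation}\label{mu}
\mu\le\max(\ell/2-4,\ \ell/3)<\ell-12.
\end{equation}
If $c_{3/\ell}\ne0$, then the second exponent is $(\ell-12)^2$, which is smaller than the first by $16(\ell-8)$. So $\nu=2\ell/(\ell-8)$ is an integer and $\ell-8$ divides $16$, which we have also excluded.

Hence $c_{3/\ell}=0$. Since $s<\ell/4$, this gives $s=\ell/12$. Then $\ell\ge36$ and $c_{5/\ell}\ne0$, and the first inequality in \eqref{mu} shows that $\mu<\ell-20$. The first three exponents in \eqref{expand} are now
$$
(\ell-4)^2,\qquad(\ell-4)^2-16\ell,\qquad(\ell-20)^2=(\ell-4)^2-(32\ell-384).
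$$
The second gives $\nu=2$. But $32\ell-384$ lies strictly between $16\ell$ and $32\ell$, so the third contradicts ($*$).
\end{proof}

\section{Concluding Remarks}

The roots of unity in Theorem \ref{formula} can be removed at the cost of a determinant, as in \cite{Ko}. For $r\in\Z$ let
$$
\theta_r=\sum_{\substack{0\le a<\ell\\ 2a^2+a\equiv r\bmod\ell}}(-1)^aq^{(2a^2+a-r)/\ell}\,j(q^{4a}w_0;q^{4\ell}).
$$
By \eqref{thetasplit} and Lemma \ref{pod}, for $0\le m<\ell$ the sum $\sum_{r=0}^{\ell-1}\theta_{m-r}D_r$ is $1$ if $m=0$ and $0$ otherwise. The matrix $(\theta_{m-r})$ has eigenvalues $\theta(x)$ with $x^\ell=q$, so its determinant is $\Delta$. Thus $\Delta D_r$ is its $(0,r)$ cofactor for $0\le r<\ell$, and $D_{r-\ell}=qD_r$. With this substitution every product in Theorem \ref{formula} has rational coefficients, although we lose the polynomial bound on their number.

Several questions remain. We do not know the least number of products needed for $R_{st}(d)$, or even whether it is unbounded as $\ell$ grows. We have not determined which rank differences need only one product for the finitely many moduli omitted from Theorem \ref{single}. Lastly, the threshold for $n$ in Theorem \ref{complete} depends on the weight, and a description of the sporadic solutions of $N_2(s,\ell,n)=N_2(t,\ell,n)$ which is uniform in $\ell$ would require finer estimates.

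\begin{thebibliography}{99}

\bibitem{ASD} A. O. L. Atkin and H. P. F. Swinnerton-Dyer, \emph{Some properties of partitions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 84--106.

\bibitem{BG} A. Berkovich and F. G. Garvan, \emph{Some observations on Dyson's new symmetries of partitions}, J. Combin. Theory Ser. A \textbf{100} (2002), 61--93.

\bibitem{Br} K. Bringmann, \emph{Asymptotics for rank partition functions}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3483--3500.

\bibitem{BK} K. Bringmann and B. Kane, \emph{Inequalities for differences of Dyson's rank for all odd moduli}, Math. Res. Lett. \textbf{17} (2010), 927--942.

\bibitem{BOR} K. Bringmann, K. Ono, and R. C. Rhoades, \emph{Eulerian series as modular forms}, J. Amer. Math. Soc. \textbf{21} (2008), 1085--1104.

\bibitem{GM} B. Gordon and R. J. McIntosh, \emph{Some eighth order mock theta functions}, J. London Math. Soc. (2) \textbf{62} (2000), 321--335.

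\bibitem{HM1} D. Hickerson and E. Mortenson, \emph{Hecke-type double sums, Appell--Lerch sums, and mock theta functions, I}, Proc. London Math. Soc. (3) \textbf{109} (2014), 382--422.

\bibitem{HM2} D. Hickerson and E. Mortenson, \emph{Dyson's ranks and Appell--Lerch sums}, Math. Ann. \textbf{367} (2017), 373--395; arXiv:1309.1562.

\bibitem{JS} C. Jennings-Shaffer, \emph{The generating function of the $M_2$-rank of partitions without repeated odd parts as a mock modular form}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1601.06674.

\bibitem{JSR} C. Jennings-Shaffer and D. Reihill, \emph{Asymptotic formulas related to the $M_2$-rank of partitions without repeated odd parts}, arXiv:1805.11319.

\bibitem{Ko} O. Kolberg, \emph{Some identities involving the partition function}, Math. Scand. \textbf{5} (1957), 77--92.

\bibitem{LO} J. Lovejoy and R. Osburn, \emph{$M_2$-rank differences for partitions without repeated odd parts}, J. Th\'eor. Nombres Bordeaux \textbf{21} (2009), 313--334.

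\bibitem{Mao} R. Mao, \emph{The $M_2$-rank of partitions without repeated odd parts modulo $6$ and $10$}, Ramanujan J. \textbf{37} (2015), 391--419.

\bibitem{Mc} R. J. McIntosh, \emph{Second order mock theta functions}, Canad. Math. Bull. \textbf{50} (2007), 284--290.

\end{thebibliography}

\end{document}
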